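\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exple}[thm]{Example}
\newcommand{\NGSM}{\mathsf{2NGSM}}
\newcommand{\NMSO}{\mathsf{NMSO}}
\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\tape}[1]{{\vdash}#1{\dashv}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\fm}[1]{\mathrm{#1}}

\begin{document}

\title{Local and global nondeterminism\\ in MSO definable string transductions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Engelfriet and Hoogeboom asked for a form of nondeterminism in monadic
second-order (mso) logic that matches nondeterministic two-way finite
state transducers. Choosing a walk in an mso definable graph is such a
form. We determine when it can replace the usual form, the choice of
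parameters. If output symbols are tagged with their origin in the input,
an mso transduction with parameters is realized by a two-way transducer
exactly when it has boundedly many residuals at each input position, and
this is decidable. The question becomes undecidable if origins are
forgotten, and also if the given transduction uses both forms of
nondeterminism. In the other direction, it is decidable whether a
composition of two-way transducers is mso definable.
\end{abstract}

\section*{Introduction}

For deterministic string transductions, logic and machines agree.
Engelfriet and Hoogeboom \cite{eh} proved that the functions definable in
monadic second-order (mso) logic are those computed by deterministic
two-way finite state transducers. They also showed that the agreement
ends when nondeterminism is admitted, and they closed their paper by
asking how the logic should be changed to restore it.

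The two formalisms choose in different ways. An mso transduction chooses
\emph{globally}: it fixes some sets of input positions, its parameters,
and may consult them as often as it likes. It can therefore write a
guessed string twice, but it has only finitely many outputs for each
input. A two-way transducer (2gsm) chooses \emph{locally}: it may make
any number of choices, but it remembers only a bounded amount about them.

We first give a logic with local choice and prove it equivalent to the
2gsm. This answers the question of \cite{eh}. The proof is a short step
from the machines with mso instructions of that paper, and from the
description of mso definable relations by walking automata in \cite{be}.

Our main concern is the problem that this leaves: \emph{given a
specification with parameters, can it be implemented on a 2gsm?} It is
shown in \cite{eh} that the transductions with both descriptions are
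those of the finite visit 2gsm's. That tells us which machines are
specifications, but it gives no test to apply to a specification. We
give such a test for the origin semantics of Boja\'nczyk \cite{boj}, in
which each output symbol records the input position that produced it.
We also show that the test extends neither to the classical semantics
nor to specifications that use both kinds of choice.

The closest earlier work concerns origins. The Myhill--Nerode theorem of
\cite{boj} is about deterministic transductions, and it cuts the input
string; we treat nondeterministic ones, and cut the output string.
Boja\'nczyk, Daviaud, Guillon and Penelle \cite{bdgp} characterize the
sets of origin graphs of streaming string transducers, whose
nondeterministic version is equivalent to mso transductions with
parameters \cite{ad}. From them we take the idea of comparing tagged
outputs inside the logic. Bose, Muscholl, Penelle and Puppis \cite{bmpp}
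decide equivalence of 2gsm's with origins. We know of no earlier
procedure that decides whether parameters can be traded for a 2gsm.

These results fall short of the hardest open questions about this family
of models. We have not settled the equivalence problem for deterministic
macro tree transducers (see \cite{spm}), nor that for 2gsm's with
multiplicities.

\medskip
Section~\ref{s:prel} fixes the models. Section~\ref{s:local} introduces
the local logic and compares it with machines. Section~\ref{s:res}
contains the main result, Theorem~\ref{t:main}, and Section~\ref{s:und}
proves the two limits on it. In Section~\ref{s:comp} we turn the
characterization in \cite{eh} of the mso definable compositions of
2gsm's into an algorithm.

\section{Preliminaries}\label{s:prel}

The empty string is $\lambda$. For a language $L$ and a string $u$ we
write $u^{-1}L=\{z\mid uz\in L\}$. The composition $m_1\circ m_2$ of two
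relations applies $m_1$ first. A relation is \emph{finitary} if each
input has finitely many images.

\paragraph{Logic.}
An input $w\in\Sigma^*$ is presented as the tape $\tape w$, whose set of
positions is $\Pos(w)=\{0,\dots,|w|+1\}$. A \emph{formula} is an mso
formula that speaks about the order and the labels of these positions.

We often consider a graph with node set $\Pos(w)\times C$, where $C$ is
finite, and with edges given by formulas. A set of nodes is then a
$C$-tuple of sets of positions, so formulas can quantify over it. In
particular reachability is definable: $v$ is reachable from $u$ if every
set that contains $u$ and is closed under edges contains $v$.

\begin{prop}[\cite{buchi,elgot}]\label{p:buchi}
For every formula one can construct a deterministic finite automaton
that reads a tape, annotated with one bit for each free variable, and
accepts iff the annotation is a satisfying valuation. Hence it is
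decidable whether a closed formula holds on all tapes.
\end{prop}

\begin{prop}[\cite{ms,ws}]\label{p:amb}
It is decidable whether a nondeterministic finite automaton has a
constant bound on its number of accepting runs on any string. If it
has, such a bound can be computed.
\end{prop}

\paragraph{Origins.}
Let $\Gamma$ be the output alphabet. A \emph{tagged transduction} $T$
assigns to each $w\in\Sigma^*$ a set $T(w)$ of strings over
$\Gamma\times\Pos(w)$. In a symbol $(a,i)$ we call $a$ the letter and
$i$ the origin. Erasing the origins gives the \emph{underlying
transduction}, a subset of $\Sigma^*\times\Gamma^*$.

\paragraph{Machines.}
A 2gsm has a finite state set $Q$, an initial state $q_{\rm in}$, a final
state $q_f$, and instructions $(p,\sigma,q,\alpha,\epsilon)$, where
$p\ne q_f$, $\alpha\in\Gamma\cup\{\lambda\}$ and $\epsilon\in\{-1,0,1\}$.
In state $p$, on a position $i$ with label $\sigma$, such an instruction
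writes $\alpha$ and leads to state $q$ on position $i+\epsilon$, provided
that this position exists. If $\alpha$ is a letter, its origin is $i$. A
successful computation starts in $q_{\rm in}$ on position $0$ and ends in
$q_f$. The family of underlying transductions is $\NGSM$.

A 2gsm with \emph{look-around} may also guard each instruction by a
formula $\psi(x)$, which must hold at the position of the head.

\begin{prop}[{\cite[Lemma~3]{hu}}, cf.\ \cite{eh}]\label{p:la}
For every 2gsm with look-around one can construct a 2gsm with the same
tagged transduction.
\end{prop}

Indeed, by Proposition~\ref{p:buchi} the guards can be evaluated from
the label under the head and the states of two deterministic automata,
which approach the head from the two ends of the tape. The cited lemma
updates these states after each move by a deterministic excursion. The
excursion writes nothing, so origins are unaffected.

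\paragraph{Parameters.}
A \emph{global transducer} has a tuple $\bar X$ of set variables, called
parameters, and a finite copy set $C$ with a letter $\ell(c)\in\Gamma$
for each $c\in C$. It is specified by a domain formula $\fm{dom}(\bar X)$,
node formulas $\nu_c(x,\bar X)$, and edge formulas
$\eta_{c,d}(x,y,\bar X)$. For each valuation satisfying $\fm{dom}$, the
nodes $(i,c)$ and the edges selected by these formulas must form a
directed path, which may be empty. The path
$(i_1,c_1),\dots,(i_r,c_r)$ \emph{spells} the tagged string
\[
  (\ell(c_1),i_1)\cdots(\ell(c_r),i_r),
\]
and $T(w)$ is the set of strings spelled for all such valuations.

The underlying transductions form the family $\NMSO$ of nondeterministic
mso definable string transductions of \cite{eh}. Those that need no
parameters form the family $\MSO$. Global transducers are closed under
union, since further parameters can select the one to be used.

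\begin{exple}\label{e:copy}
The relation $\{(e^n,v\#v)\mid v\in\{a,b\}^n\}$ is defined by a global
transducer whose parameter is the set of positions where $v$ has an $a$.
We give the $k$th letter of either copy of $v$ the origin $k$, and we
give $\#$ the origin $0$. It is proved in \cite{eh} that this relation is
not in $\NGSM$.
\end{exple}

\section{Local Nondeterminism}\label{s:local}

We drop the parameters, and we also drop the requirement that the
defined graph be a path. The choice now lies in walking through it.

\begin{defn}
A \emph{local transducer} has a finite copy set $C$ with letters
$\ell(c)$, formulas $\iota_c(x)$, $\varphi_c(x)$ and $\eta_{c,d}(x,y)$
for $c,d\in C$, and a closed formula $\fm{empty}$. On input $w$ it
defines a graph on $\Pos(w)\times C$. The node $(i,c)$ is initial if
$\iota_c(i)$ holds and final if $\varphi_c(i)$ holds, and it has an edge
to $(j,d)$ if $\eta_{c,d}(i,j)$ holds. The set $T(w)$ consists of the
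strings spelled by the walks from an initial node to a final node,
together with $\lambda$ if $\fm{empty}$ holds.
\end{defn}

A walk may repeat nodes. Allowing parameters that are chosen afresh for
each edge would add nothing, as they can be quantified inside
$\eta_{c,d}$.

\begin{exple}
Take a single copy, with letter $e$. Let the first $e$ of the input be
initial and the last one final. Let edges lead from each $e$ to the next,
and from the last to the first. The underlying transduction is
$\{(e^n,e^{kn})\mid k,n\ge1\}$, which is not finitary.
\end{exple}

We compare this logic with machines, one direction at a time.

\begin{lem}\label{l:m2l}
For every 2gsm one can construct a local transducer with the same tagged
transduction.
\end{lem}

\begin{proof}
Let $C$ be the set of instructions
$t=(p_t,\sigma_t,q_t,\alpha_t,\epsilon_t)$ that write a letter, and put
$\ell(t)=\alpha_t$. Let $\fm{can}_t(x)$ say that $x$ has label $\sigma_t$
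and that $x+\epsilon_t$ is a position. Let $\fm{silent}_{p,q}(x,y)$ say
that the machine can go from state $p$ on $x$ to state $q$ on $y$, in
zero or more steps that write nothing. This is reachability in a
definable graph on $\Pos(w)\times Q$. Put
\begin{align*}
 \iota_t(x)&=\fm{can}_t(x)\land\fm{silent}_{q_{\rm in},p_t}(0,x),\\
 \eta_{t,t'}(x,y)&=\fm{can}_t(x)\land\fm{can}_{t'}(y)\land
                   \fm{silent}_{q_t,p_{t'}}(x+\epsilon_t,y),\\
 \varphi_t(x)&=\fm{can}_t(x)\land
                   (\exists y)\,\fm{silent}_{q_t,q_f}(x+\epsilon_t,y),\\
 \fm{empty}&=(\exists y)\,\fm{silent}_{q_{\rm in},q_f}(0,y).
\end{align*}
The walks from an initial to a final node are exactly the nonempty
sequences of writing steps of successful computations.
\end{proof}

\begin{lem}\label{l:l2m}
For every local transducer one can construct a 2gsm with the same tagged
transduction.
\end{lem}

\begin{proof}
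By Proposition~\ref{p:la} we may use look-around. We first show how a
machine on position $i$ can move, without writing, to an arbitrary $j$
that satisfies a given formula $\eta(i,j)$.

The machine guesses whether $j=i$, $j>i$ or $j<i$. The first case is a
look-around test. For the second, let $\mathcal A$ be the automaton of
Proposition~\ref{p:buchi} for $\eta(x,y)$. By look-around the machine
finds the state that $\mathcal A$ reaches on positions $0,\dots,i$ when
$x$ is marked at $i$ and $y$ is not marked. It then walks right and
continues the run of $\mathcal A$ on unmarked symbols. It may stop on a
position $j$ if $\mathcal A$, from the state reached just before $j$,
accepts the rest of the tape with $y$ marked at $j$. This is again a
look-around test. The third case is symmetric, using an automaton for the
reversed language.

The required machine either accepts at once, if $\fm{empty}$ holds, or
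chooses a copy $c$ and walks silently to a position satisfying $\iota_c$.
On reaching a node $(i,c)$ it writes $\ell(c)$ without moving. It may
then accept if $\varphi_c(i)$ holds, or choose $d$ and move to a position
$j$ with $\eta_{c,d}(i,j)$.
\end{proof}

\begin{thm}\label{t:logic}
Local transducers and 2gsm's effectively define the same tagged
transductions. In particular, $\NGSM$ is the family of underlying
transductions of local transducers.
\end{thm}

It is easy to tell when local choice can be made global. Without origins,
the equivalence of (1) and (3) below is in \cite{eh}. Call a node
\emph{useful} if it lies on a walk from an initial to a final node.

\begin{thm}\label{t:l2g}
For a local transducer the following are equivalent and decidable.
\begin{enumerate}
\item Its underlying transduction is finitary.
\item On no input does a useful node lie on a cycle.
\item Its tagged transduction is defined by a global transducer.
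\end{enumerate}
\end{thm}

\begin{proof}
There are finitely many valuations on each input, so (3) implies (1). A
cycle through a useful node yields arbitrarily long outputs, so (1)
implies (2). Condition (2) is decidable by Proposition~\ref{p:buchi}.

Assume (2), and let the parameters encode a set $N$ of useful nodes.
Reachability inside $N$ is then a partial order. The domain formula
requires one of two things. Either $N$ is empty and $\fm{empty}$ holds,
or the order is linear, with an initial least node and a final greatest
node. The output edges are the covering pairs of the order. Each
covering pair is an edge of the original graph, so the output path is a
walk from an initial to a final node. Conversely, such a walk repeats no
node, and it is obtained by taking its set of nodes for $N$.
\end{proof}

\section{Residuals}\label{s:res}

The opposite direction is less obvious. A transducer may use its
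parameters in a complicated way and still define a transduction that
does not need them. So we need a criterion that refers to the
transduction alone.

\begin{defn}
Let $T$ be a tagged transduction, $w$ an input, and $i\in\Pos(w)$. The set
$\Res(w,i)$ consists of the nonempty languages $u^{-1}T(w)$, where $u$ is
a nonempty tagged string whose last symbol has origin $i$. The
\emph{width} of $T$ is the supremum of $|\Res(w,i)|$ over all $w$ and $i$.
\end{defn}

Residuals are counted at one position at a time. Their total number
usually grows with the input, even for the identity.

\begin{lem}\label{l:nec}
A local transducer with copy set $C$ has width at most $2^{|C|}$.
\end{lem}

\begin{proof}
Suppose that the last symbol of $u$ has origin $i$. Then $u^{-1}T(w)$ is
determined by $i$ and by the set of those $c$ for which some walk from an
initial node spells $u$ and ends in $(i,c)$.
\end{proof}

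In Example~\ref{e:copy} the $2^n$ prefixes $v\#$ all end with origin $0$,
and they have different residuals. So the width is infinite.

\paragraph{Cuts.}
For the rest of this section fix a global transducer with copy set $C$
and tagged transduction $T$. A \emph{cut} $\kappa$ of an input $w$
consists of a valuation satisfying the domain formula and a node $(i,c)$
of the resulting path. It has \emph{position} $i$ and \emph{letter}
$\ell(c)$. Its \emph{front} is the tagged string spelled by the path up
to and including $(i,c)$, and its \emph{back} is the string spelled by
the rest. Its \emph{residual} is $u^{-1}T(w)$, where $u$ is its front.

A cut is encoded by the parameters together with a $C$-tuple of sets, of
which one is a singleton and the others are empty. Formulas can therefore
quantify over cuts. Write $\kappa\sim\kappa'$ if the two cuts have the
same position and the same residual. The classes of $\sim$ at position
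$i$ correspond bijectively to the elements of $\Res(w,i)$.

\begin{lem}\label{l:def}
The relation $\sim$ is effectively definable by a formula.
\end{lem}

\begin{proof}
Two sequences of distinct nodes spell the same tagged string iff there is
a bijection between their nodes that preserves order, letters and
positions. A bijection that preserves positions is given by the sets
\[
  Z_{c,d}=\{\,j\mid (j,c)\text{ is mapped to }(j,d)\,\},\qquad c,d\in C.
\]
The order on the path of a valuation is reachability, so it is definable.
By quantifying over the sets $Z_{c,d}$ we obtain formulas
$\fm{front}(\kappa,\kappa')$ and $\fm{back}(\kappa,\kappa')$, which say
that two cuts have equal fronts and equal backs, respectively.

For nonempty $u$, a string $z$ belongs to $u^{-1}T(w)$ iff some cut has
front $u$ and back $z$. So the residual of $\kappa$ is included in that
of $\kappa'$ iff
\[
 (\forall\kappa_1)\bigl[\,\fm{front}(\kappa,\kappa_1)\to
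 (\exists\kappa_2)\bigl(\fm{front}(\kappa',\kappa_2)\land
 \fm{back}(\kappa_1,\kappa_2)\bigr)\bigr].
\]
The formula for $\sim$ states both inclusions and the equality of the
positions.
\end{proof}

Order the cuts of an input lexicographically by their encodings. This is
a definable linear order. As is customary for automatic structures
\cite{kn}, we represent each class of $\sim$ by its least element, which
we call a \emph{leader}. Being a leader is definable.

\begin{lem}\label{l:dec}
It is decidable whether $T$ has finite width. If it has, a bound on the
width can be computed.
\end{lem}

\begin{proof}
Apply Proposition~\ref{p:buchi} to the formula saying that $\kappa$ is a
leader with position $x$. From the resulting automaton build a
nondeterministic one that reads only the tape and the bit for $x$. At
each position it guesses the bits of $\kappa$, and it stores the latest
guess in its state. Different guesses thus give different runs.

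On the tape for $w$ with $i$ marked, the accepting runs correspond
bijectively to the leaders with position $i$. Their number is
$|\Res(w,i)|$. Other strings have no accepting runs. Now apply
Proposition~\ref{p:amb}.
\end{proof}

It remains to remove the parameters. We use the residuals themselves as
nodes. Each edge is justified by a valuation, and different edges of one
walk may be justified by different valuations.

\begin{lem}\label{l:suf}
If $T$ has width at most $K$, then one can construct a local transducer
that defines $T$.
\end{lem}

\begin{proof}
At each position, number the classes of $\sim$ from $1$ upwards in the
order of their leaders. The \emph{index} of a cut is the number of its
class. For each $k\le K$ the property of having index $k$ is definable,
since it says that exactly $k-1$ leaders with the same position precede
the leader of the class. Let $R(i,k)$ be the residual of the cuts with
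position $i$ and index $k$, if there are any.

Take the copy set $\Gamma\times\{1,\dots,K\}$, with $\ell(a,k)=a$. Say
that a cut \emph{represents} the node $(i,(a,k))$ if it has position $i$,
letter $a$ and index $k$. We make the following definitions, all of which
can be written as formulas.
\begin{itemize}
\item A node is initial if it is represented by a cut at the first node
of its path.
\item A node is final if it is represented by a cut at the last node of
its path.
\item There is an edge from one node to another if they are represented
by cuts $\kappa$ and $\kappa'$ that have the same valuation and lie at
consecutive nodes of its path, in this order.
\item The formula $\fm{empty}$ says that some valuation satisfies the
domain formula and gives the empty path.
\end{itemize}
The empty string is handled correctly. Every nonempty string of $T(w)$ is
produced, since the successive cuts of a valuation that yields it
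represent a walk from an initial to a final node.

For the converse we prove, by induction on the length of the walk:
\begin{quote}
if a walk from an initial node spells $u$ and ends in $(i,(a,k))$, then
$u^{-1}T(w)=R(i,k)$.
\end{quote}
If the walk has one node, that node is represented by a cut with front
$(a,i)=u$, and the claim follows. Suppose that the claim holds for a
walk, and extend the walk by an edge to $(j,(b,l))$. Let $\kappa,\kappa'$
justify this edge, and let $v$ be the front of $\kappa$. The front of
$\kappa'$ is then $v\,(b,j)$. The strings $u$ and $v$ may differ, but both
have residual $R(i,k)$. Hence
\[
  \bigl(u\,(b,j)\bigr)^{-1}T(w)=(b,j)^{-1}R(i,k)
  =\bigl(v\,(b,j)\bigr)^{-1}T(w)=R(j,l),
\]
which completes the induction.

If the last node $(i,(a,k))$ of the walk is final, it is represented by a
cut with empty back. So $\lambda\in R(i,k)=u^{-1}T(w)$, and
$u\in T(w)$.
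\end{proof}

Lemmas~\ref{l:nec}, \ref{l:dec} and \ref{l:suf}, together with
Theorem~\ref{t:logic}, give the main result.

\begin{thm}\label{t:main}
The tagged transduction of a global transducer is realized by a 2gsm if
and only if it has finite width. This is decidable, and in the positive
case a 2gsm can be constructed.
\end{thm}

\section{Two Limits}\label{s:und}

Theorem~\ref{t:main} assumes that origins are to be preserved, and that
the given transducer makes only global choices. We show that neither
assumption can be dropped. Both proofs follow a familiar pattern
\cite{greibach,griffiths}: a hard transduction, here
Example~\ref{e:copy}, is hidden inside an easy one and shows only when a
Post correspondence problem has a solution.

Fix nonerasing morphisms $g,h:J^*\to\{a,b\}^*$. It is undecidable whether
$g(u)=h(u)$ for some $u\in J^+$. The symbols of $J$, the letters $a,b$,
and the auxiliary symbols below are all taken to be distinct.

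\begin{thm}\label{t:und1}
It is undecidable whether a given transduction in $\NMSO$ belongs to
$\NGSM$.
\end{thm}

\begin{proof}
Let $s$ bound the lengths of $g(j)$ and $h(j)$ for $j\in J$. Let $m_0$
consist of the pairs
\[
 (u\,e^n,\ y\,\$\,v\,\#\,v'),\qquad
 u\in J^+,\quad y\in\{a,b\}^*,\quad |y|\le s|u|,\quad v,v'\in\{a,b\}^n.
\]
Clearly $m_0\in\NGSM$. Let $m$ consist of those pairs of $m_0$ for which
\[
  y\ne g(u)\quad\text{or}\quad y\ne h(u)\quad\text{or}\quad v=v'.
\]

We show that each of the three conditions defines a relation in $\NMSO$,
so that $m\in\NMSO$, effectively. For $v=v'$ this is as in
Example~\ref{e:copy}. For $y\ne g(u)$, give each position of $u$ a row of
$s$ cells. If the position has label $j$, call its first $|g(j)|$ cells
\emph{regular}, and let them \emph{expect} the successive letters of
$g(j)$. Order the cells by listing first the regular ones and then the
others, each from left to right. The parameters fill an initial segment
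of this order with letters, and these letters are output in order as $y$.
Every $y$ with $|y|\le s|u|$ arises in this way. Moreover, $y=g(u)$ iff
the filled cells are exactly the regular ones and each contains the
letter it expects. The domain formula excludes this case. Further
parameters choose $v$ and $v'$ independently. The condition $y\ne h(u)$
is treated in the same way.

If the instance has no solution, then $m=m_0\in\NGSM$. Suppose that $u$
is a solution, and put $y=g(u)=h(u)$. Then
$(ue^n,\,y\$v\#v')\in m$ iff $v=v'$. We apply the counting argument of
\cite{eh}. A 2gsm with $r$ states has $r(|u|+n+2)$ configurations on
input $ue^n$, which is less than $2^n$ for large $n$. If it realizes $m$,
then there are $v\ne v'$ and computations with outputs $y\$v\#v$ and
$y\$v'\#v'$ that are in the same configuration just after writing $\#$.
Joining the first part of one to the second part of the other gives the
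output $y\$v\#v'$, a contradiction. So $m\notin\NGSM$.
\end{proof}

A \emph{mixed transducer} is a local transducer whose formulas may
contain parameters, which are constrained by a domain formula. It first
chooses a valuation and then a walk. By Theorem~\ref{t:logic}, its
underlying transduction is a composition of two 2gsm's, the first of
which writes the valuation on a copy of the tape. Mixed transducers are
closed under union.

\begin{thm}\label{t:und2}
It is undecidable whether the tagged transduction of a given mixed
transducer is realized by a 2gsm.
\end{thm}

\begin{proof}
Let $A$ and $B$ be disjoint nonempty sets of positions. An
\emph{$(A,B)$-sequence} is a sequence $i_1,j_1,\dots,i_r,j_r$ with
$r\ge1$, $i_k\in A$ and $j_k\in B$. It is a \emph{matching} if
$i_1,\dots,i_r$ lists $A$ in increasing order, $j_1,\dots,j_r$ lists $B$
in increasing order, and $i_k$ and $j_k$ have the same label for all $k$.
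A sequence fails to be a matching iff it has one of the following errors.
\begin{enumerate}
\item It does not begin with the least elements of $A$ and $B$, or does
not end with their greatest elements.
\item For some $k$, the labels of $i_k$ and $j_k$ differ.
\item For some $k<r$, the position $i_{k+1}$ is not the successor of
$i_k$ in $A$, or $j_{k+1}$ is not the successor of $j_k$ in $B$.
\end{enumerate}
If $A$ and $B$ are definable, a local transducer can walk through an
arbitrary $(A,B)$-sequence. It can also guess and check an error of the
first or second kind, using its copy set as finite control. For the third
kind a mixed transducer takes the position $i_k$ or $j_k$ as a parameter.
It checks that the walk visits this position at some moment, and that two
steps later it is not on the successor. So a mixed transducer can walk
through exactly the sequences that are not matchings.

Consider the inputs $w=w_1\,\%\,w_2\,\%\,e^n$ with
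\[
  w_1\in\{\,j\,g(j)\mid j\in J\,\}^+,\qquad
  w_2\in\{\,j\,h(j)\mid j\in J\,\}^+.
\]
Let $A_1$ and $B_1$ be the positions of $w_1$ and of $w_2$ with a label
in $J$. Let $A_2$ and $B_2$ be the remaining positions of $w_1$ and of
$w_2$. Both an $(A_1,B_1)$-matching and an $(A_2,B_2)$-matching exist iff
$w_1$ and $w_2$ describe the same solution of the instance.

Let $T_0(w)$ consist of the tagged strings $z_1\,\$\,z_2\,\$\,v\,\#\,v'$
of the following form. For $t=1,2$, all letters of $z_t$ are $a$, and its
origins form an $(A_t,B_t)$-sequence. The separators have origin $0$. The
letters of $v$ and of $v'$ form strings in $\{a,b\}^n$, and the origins of
each are the positions of $e^n$ in increasing order. On inputs of any
other form $T_0$ is empty. Then $T_0$ is defined by a local transducer.

Let $T(w)$ consist of the strings of $T_0(w)$ in which $z_1$ is not a
matching, or $z_2$ is not a matching, or $v=v'$. By the first paragraph
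and Example~\ref{e:copy}, we can construct a mixed transducer for $T$.

If there is no solution, then $T=T_0$, which is realized by a 2gsm.
Otherwise let $w_1,w_2$ describe a solution, and let $z_1,z_2$ be the
matchings. The residual of $z_1\$z_2\$v\#$ is $\{v\}$. So
$|\Res(w,0)|\ge2^n$ for every $n$. By Lemma~\ref{l:nec} and
Theorem~\ref{t:logic}, no 2gsm realizes $T$.
\end{proof}

\section{Compositions}\label{s:comp}

We return to the classical semantics. It is proved in \cite{eh} that a
composition of 2gsm's belongs to $\NMSO$ iff it is finitary, and to
$\MSO$ iff it is functional. The proof of the first statement contains
the following construction. It consists in imposing an explicit bound on
the number of visits to each position.

\begin{prop}[{\cite[Section~6.1]{eh}}]\label{p:red}
Given $m\in\NGSM$ and $\tau\in\NMSO$, one can construct $\tau'\in\NMSO$
that agrees with $m\circ\tau$ on every input for which $m\circ\tau$ has
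finitely many images.
\end{prop}

For an algorithm we must also recognize the other inputs.

\begin{lem}\label{l:inf}
Given $m\in\NGSM$ and $\tau\in\NMSO$, the set of inputs for which
$m\circ\tau$ has infinitely many images is effectively regular.
\end{lem}

\begin{proof}
Take a global transducer for $\tau$, with copy set $C$. Modify a 2gsm for
$m$ so that instead of $z$ it writes $\tape z$, guessing for each symbol
the bits of the parameters and a subset of $C$. Using
Proposition~\ref{p:buchi}, let it check in its finite control that the
guessed valuation satisfies the domain formula, and that the guessed
subsets are exactly the nodes of the resulting path.

Let the \emph{weight} of a step be the size of the subset it writes, or
$0$ if it writes nothing. The lengths of the images of $w$ under
$m\circ\tau$ are then the total weights of the successful computations on
$w$. These are unbounded iff a step of positive weight lies on a cycle of
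configurations that is reachable from the initial configuration and from
which a final one is reachable. Indeed, such a cycle can be repeated. If
there is none, each of the finitely many steps of positive weight occurs
at most once in a successful computation. The condition is expressed by a
closed formula, so Proposition~\ref{p:buchi} applies.
\end{proof}

\begin{thm}\label{t:comp}
It is decidable whether a given composition of 2gsm's belongs to $\NMSO$,
and whether it belongs to $\MSO$.
\end{thm}

\begin{proof}
Write the composition as $m_1\circ\dots\circ m_k\circ\tau$, where
$\tau\in\NMSO$ is at first the identity. If $k\ge1$, compute the regular
set $I$ of Lemma~\ref{l:inf} for $m_k\circ\tau$. The inverse image of a
regular language under a 2gsm is effectively regular \cite{shep}. So we
can decide whether the range of $m_1\circ\dots\circ m_{k-1}$ meets $I$;
for $k=1$ this range is the set of all inputs.

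If it does, the composition is not finitary and belongs to neither
family. If it does not, Proposition~\ref{p:red} lets us replace
$m_k\circ\tau$ by a transduction in $\NMSO$ without changing the
composition, and we continue with $k-1$. On reaching $k=0$ we have an
$\NMSO$ description of the composition. It then belongs to $\MSO$ iff it
is functional, which is decidable by \cite{ad}.
\end{proof}

\paragraph{Finale.}
The table collects the decision problems we have considered.
\begin{center}
\begin{tabular}{llll}
given & wanted & semantics & answer\\ \hline
2gsm & global & with origins & decidable (Theorem~\ref{t:l2g})\\
composition & global & classical & decidable (Theorem~\ref{t:comp})\\
global & 2gsm & with origins & decidable (Theorem~\ref{t:main})\\
global & 2gsm & classical & undecidable (Theorem~\ref{t:und1})\\
mixed & 2gsm & with origins & undecidable (Theorem~\ref{t:und2})
\end{tabular}
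\end{center}

Two questions remain. Our test for finite width passes through formulas
with nested quantifiers, and we do not know its exact complexity when the
transduction is given by a machine, for instance a nondeterministic
streaming string transducer. Secondly, the transducer in the proof of
Theorem~\ref{t:und1} produces the same output from several valuations. We
do not know whether that problem stays undecidable for global
transducers that never do so.

\end{document}
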